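\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R} \def\Z{\mathbb Z}
\def\ve{\varepsilon} \def\la{\langle} \def\ra{\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}

\begin{document}

\title{Optimal Eigenvalue Estimates in Terms of Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a dimensional factor, the best lower bound for the
spectrum of a connection Laplacian in terms of the holonomy of short
loops, the Ricci curvature, and the curvature of the bundle. For flat
bundles over closed manifolds of nonnegative Ricci curvature we also
find the best constant.
\end{abstract}

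\maketitle

\section*{Introduction}

Take the product of a circle of length $2\ell$ with a closed Riemannian
manifold $Y$. Over it, consider the flat line bundle whose holonomy is
$e^{i\theta}$ around the circle, $0<\theta\le\pi$, and trivial along
$Y$. The smallest eigenvalue of its connection Laplacian is
$(\theta/2\ell)^2$.

One may try to lower this number while keeping, through every point, a
loop of length at most $2\ell$ with holonomy $e^{i\theta}$. One way is
to pinch $Y$ over a part of the circle, at the price of negative Ricci
curvature. Another is to concentrate the connection in a small ball,
inside which the loops then wind many times, at the price of curvature
in the bundle. We show that, up to a dimensional factor, no bundle over
any complete manifold does better than these two constructions.

Throughout, $M$ is a complete connected Riemannian manifold of dimension
$n\ge2$ with $\Ric\ge-(n-1)\kappa$, where $\kappa\ge0$, and $E\to M$ is
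a Hermitian vector bundle with a Hermitian connection $\nabla$ of
curvature $R$. We write $|R|$ for the largest operator norm of $R(X,Z)$
over unit vectors $X,Z$ at a point, and $\lambda_0$ for the bottom of
the $L^2$-spectrum of $\Delta=\nabla^*\nabla$. Loops are piecewise smooth
and non-constant, and a loop $c$ has length $L(c)$ and holonomy $H_c$.
Put
\begin{equation*}
  \beta=\inf_v\sup_c\frac{|H_cv-v|}{L(c)},\qquad
  \hat\beta=\inf_v\sup_c\frac{\angle(H_cv,v)}{L(c)}\ge\beta ,
\end{equation*}
where $v$ runs over the unit vectors of $E$ and $c$ over the loops at
the foot point of $v$.

The invariant $\beta$ was introduced by Ballmann, Br\"uning and Carron
\cite{BBC}. For closed $M$ with $\diam M\le D$ and $|R|\le r$ they proved
\begin{equation*}
  \sqrt{\lambda_0}\,\exp\big(c_1D
  \sqrt{\lambda_0+(n-1)\kappa+n^2r+n^2r^2/\beta^2}\,\big)
  \ge\beta/a(n),
\end{equation*}
with $c_1=c_1(n,\sqrt\kappa D)$. This bound is exponentially small in
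$rD/\beta$. Roos \cite{Ro} obtained a bound which is polynomial in
$\beta$, with an exponent larger than $2e^{n/2}$ and a factor which is
exponentially small in $D\sqrt{r+r^2}$. She estimates
$\|\nabla\sigma\|_\infty$ for eigensections $\sigma$ and then uses
$\beta\|\sigma\|_\infty\le\|\nabla\sigma\|_\infty$. An analogous gradient
estimate, under integral curvature bounds, is due to Aubry, Colbois,
Ghanaat and Ruh \cite[Theorem 2.2]{ACGR}. Thus neither polynomial
dependence on $\beta$ nor the use of integral norms is new in itself.
All these results rest on a global Sobolev inequality and involve the
diameter. For flat bundles, Mantuano \cite{Ma} gave another approach
under a lower bound on the injectivity radius, and Colbois and Savo
\cite{CS} found sharp bounds for line bundles over cylinders. For a
recent bound in terms of a Cheeger constant see \cite{KPPS}.

We begin with connections which are flat or nearly so.

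\begin{thm}\label{t:sharp}
Let $M$ be closed and $|R|\le r$. Then
\begin{equation*}
  \lambda_0\ge\beta^2-(n-1)\kappa-C(n)\,r .
\end{equation*}
If $\nabla$ is flat, then $\lambda_0\ge\hat\beta^2-(n-1)\kappa$.
\end{thm}

In the product example with $Y$ a flat torus, $\lambda_0=\hat\beta^2$,
and $\lambda_0/\beta^2\to1$ as $\theta\to0$. So the coefficient $1$ is
best possible in both inequalities. In \cite[Theorem 1]{BBC} the bundle
is flat and every unit vector is moved a distance at least $\alpha$ by
a loop of length at most $2\diam M$. If $\Ric\ge0$, we obtain from this
hypothesis
\begin{equation*}
  \sqrt{\lambda_0}\ge\frac{\arcsin(\alpha/2)}{\diam M},
\end{equation*}
and shrinking $Y$ shows that this is sharp for every $\alpha\in(0,2]$.

For the general case, fix $\ell>0$ and $0<\alpha\le2$. We assume that
every unit vector $v\in E$ admits a loop $c$ at its foot point with
\begin{equation}\label{e:hol}
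  L(c)\le2\ell\quad\text{and}\quad
  |H_cv-v|\ge\alpha\,\frac{L(c)}{2\ell}.
\end{equation}
The holonomy hypothesis just quoted implies \eqref{e:hol} with
$\ell=\diam M$. We measure curvature at the scale
$s=\min\{\ell,\kappa^{-1/2}\}$. Let $\|\cdot\|_{p,B}$ be the $L^p$-norm
for the measure on $B$ normalized to have mass one, and assume that
\begin{equation}\label{e:curv}
  \|R\|_{p,B(x,s)}\le r\quad\text{for all $x\in M$}.
\end{equation}
For $n<p\le\infty$ set $\gamma=1-n/p$ and
\begin{equation*}
  \Lambda=\frac{\alpha^2}{s^2}\;e^{-(n-1)\sqrt\kappa\,\ell}\,
  \min\Big\{1,\frac{\alpha}{rs^2}\Big\}^{n/\gamma},
\end{equation*}
where the minimum is $1$ if $r=0$. Our main result is the following.

\begin{thm}\label{t:main}
If \eqref{e:hol} and \eqref{e:curv} hold with $n<p\le\infty$, then
\begin{equation*}
  \lambda_0\ge\Lambda/C(n,p).
\end{equation*}
Moreover, $\Lambda\|\sigma\|_\infty\le C(n,p)\|\Delta\sigma\|_\infty$ for
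every bounded smooth section $\sigma$.
\end{thm}

Neither the diameter of $M$ nor the rank of $E$ enters, and $M$ need not
be compact. The estimate is optimal in all parameters at once, and so is
the range of $p$.

\begin{thm}\label{t:opt}
Let $n\ge2$, $\kappa\ge0$, $\ell>0$, $0<\alpha\le2$, $r\ge0$ and
$n<p\le\infty$ be given. There is a Hermitian line bundle with
connection over a closed $n$-manifold with $\Ric\ge-(n-1)\kappa$ and
$\diam M\le2\ell$ which satisfies \eqref{e:hol}, \eqref{e:curv} and
\begin{equation*}
  \lambda_0\le C(n,p)\,\Lambda .
\end{equation*}
If $r\le\alpha/s^2$, the bundle can be chosen flat, with $\diam M$
arbitrarily close to $\ell$. If instead $1\le p\le n$ and
$r\ge C(n)\alpha/s^2$, there are examples satisfying the same hypotheses
with $\lambda_0$ arbitrarily small.
\end{thm}

In terms of the data of \cite[Theorem 2]{BBC}, Theorem \ref{t:main}
reads as follows.

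\begin{cor}\label{c:beta}
Let $M$ be closed, $\diam M\le D$, $|R|\le r$ and $\beta>0$. With
$\ell=\min\{D,1/\beta\}$ and $s=\min\{\ell,\kappa^{-1/2}\}$,
\begin{equation*}
  \lambda_0\ge\frac{\beta^2}{C(n)}\;e^{-(n-1)\sqrt\kappa\,\ell}\,
  \min\Big\{1,\frac{\beta}{rs}\Big\}^n .
\end{equation*}
\end{cor}

If $\sqrt\kappa\,\ell\le1$, this is again optimal up to $C(n)$ among
bundles with invariant at least $\beta$: apply Theorem \ref{t:opt} with
$0$, $\ell/2$, $\beta\ell$ in place of $\kappa$, $\ell$, $\alpha$. For
large $\sqrt\kappa\,\ell$, the flat examples with $\alpha=2$ show that
the rate $n-1$ cannot be lowered, but we claim full optimality only for
Theorem \ref{t:main}. We do not determine the best values of the
constants $C(n)$ and $C(n,p)$.

Theorem \ref{t:main} is proved by looking at a section from a point
where its norm is almost maximal. A barrier of the kind used by Abresch
and Gromoll \cite{AG} bounds the energy of the section at any given
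distance from that point. Moser iteration, on balls whose radius is
adapted to this distance, turns the result into a pointwise bound. As in
\cite{LR,BBC}, derivatives of $R$ are avoided by integration by parts.
For Theorem \ref{t:sharp} we apply the gradient estimate of Li and Yau
\cite{LY1} on the sphere bundle of $E$, after subtracting from
$\nabla\sigma$ a one-form which absorbs the divergence of $R$.

\section*{A priori estimates}

From now on $\la\cdot,\cdot\ra$ is the real part of the Hermitian
product, $\Delta=\nabla^*\nabla$ on every bundle (and on functions), and
$C$ denotes positive constants depending only on the parameters in the
statement being proved. In this section we assume $\Ric\ge-(n-1)$.

We use three standard facts. By the Bishop--Gromov inequality, for
$0<\rho\le1\le t$,
\begin{equation}\label{e:bg}
\begin{split}
  \vol B(x,1)&\le C\rho^{-n}\vol B(x,\rho),\\
  \vol B(x,t)&\le Ce^{(n-1)t}\vol B(x,1).
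\end{split}
\end{equation}
For $\nu>n$, $q=\nu/(\nu-2)$ and every Lipschitz function $h$ with
compact support in $B=B(x,1)$, we have the Sobolev inequality \cite{SC}
\begin{equation}\label{e:sob}
  \|h\|_{2q,B}\le C(n,\nu)\big(\|dh\|_{2,B}+\|h\|_{2,B}\big).
\end{equation}
Finally, the heat kernel $P_t$ of $M$ satisfies \cite{LY2,SC}
\begin{equation}\label{e:heat}
  P_t(z,z')\ge\frac{1}{C(n)\vol B(z,1)}
  \quad\text{if $\tfrac12\le t\le1$ and $d(z,z')\le2$}.
\end{equation}

The first lemma is the bundle version of a classical estimate, compare
\cite[Theorem 8.17]{GT}. We give the proof to show that the curvature
and the rank of the bundle play no role.

\begin{lem}\label{l:moser}
Let $n<p\le\infty$ and $B=B(x,\rho)$ with $\rho\le1$. Let $F\to M$ be a
Hermitian bundle with Hermitian connection, and let $\eta$ and $T$ be
smooth sections of $F$ and $T^*M\otimes F$. Suppose that
\begin{equation*}
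  \la\Delta\eta-\nabla^*T,\eta\ra\le w|\eta|^2\quad\text{on $B$},
\end{equation*}
where $w\ge0$ is continuous and $\rho^2\|w\|_{p,B}\le A$. Then
\begin{equation*}
  |\eta(x)|\le C(n,p,A)\big(\|\eta\|_{2,B}+\rho\|T\|_{p,B}\big).
\end{equation*}
\end{lem}

\begin{proof}
By rescaling we may assume $\rho=1$, and by H\"older's inequality
$p<\infty$. All integrals refer to the normalized measure of $B$. Let
$k>\|T\|_p$ and $f=(|\eta|^2+k^2)^{1/2}$, so that
$f\,df=\la\nabla\eta,\eta\ra$ and $|df|\le|\nabla\eta|$. For $m\ge1$ and
a Lipschitz function $\phi\ge0$ with compact support in $B$, the
assumption gives
\begin{equation*}
  \int\big\la\nabla\eta-T,\nabla(\phi^2f^{2m-2}\eta)\big\ra
  \le\int w\phi^2f^{2m}.
\end{equation*}
Differentiating $\eta$, $f^{2m-2}$ and $\phi^2$ in turn splits the
integrand on the left into three terms. They are bounded below,
respectively, by
\begin{gather*}
  \tfrac12\phi^2f^{2m-2}(|df|^2-|T|^2),\qquad
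  (m-1)\phi^2f^{2m-2}(|df|^2-|T|^2),\\
  -\tfrac14\phi^2f^{2m-2}(|df|^2+|T|^2)-8|d\phi|^2f^{2m}.
\end{gather*}
With $V=w+|T|^2/k^2$ it follows that
\begin{equation*}
  \int\phi^2f^{2m-2}|df|^2\le32\int(V\phi^2+|d\phi|^2)f^{2m}.
\end{equation*}
Put $h=\phi f^m$, $\nu=(n+p)/2$ and $q=\nu/(\nu-2)$. Since
$\|V\|_{p/2}\le A+1$, H\"older's inequality and \eqref{e:sob} yield
\begin{equation*}
  \|h\|_{2q}\le Cm\big(\|h\|_{2p/(p-2)}+\|f^md\phi\|_2\big).
\end{equation*}
Now $\|h\|_{2p/(p-2)}\le\|h\|_{2q}^{\nu/p}\|h\|_2^{1-\nu/p}$ and $\nu<p$.
Hence, by Young's inequality,
\begin{equation*}
  \|\phi f^m\|_{2q}\le Cm^{p/(p-\nu)}\,\|(\phi+|d\phi|)f^m\|_2 .
\end{equation*}
Let $B_j=B(x,2^{-1}+2^{-j-1})$ for $j\ge0$. Take $m=q^j$ and
$0\le\phi\le1$ supported in $B_j$, equal to $1$ on $B_{j+1}$, with
$|d\phi|\le2^{j+3}$. We get
\begin{equation*}
  \|f\|_{L^{2q^{j+1}}(B_{j+1})}\le
  C^{(j+1)/q^j}\,\|f\|_{L^{2q^j}(B_j)}.
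\end{equation*}
Since $\sum(j+1)/q^j<\infty$, iteration gives
$f(x)\le C\|f\|_2\le C(\|\eta\|_2+k)$. Now let $k\to\|T\|_p$.
\end{proof}

The next lemma is what removes the diameter from our estimates. It
requires no assumption on $R$.

\begin{lem}\label{l:energy}
Let $\sigma$ be a smooth section of $E$ with $|\sigma|\le1$ and
$|\Delta\sigma|\le\lambda$, and let $u=(1-|\sigma|^2)/2$. Then, for all
$x,y\in M$,
\begin{equation*}
  \|\nabla\sigma\|_{2,B(y,1)}^2\le
  C(n)\big(\lambda+u(x)\big)e^{(n-1)d(x,y)}.
\end{equation*}
\end{lem}

\begin{proof}
We have $u\ge0$ and
\begin{equation}\label{e:u}
  \Delta u=|\nabla\sigma|^2-\la\Delta\sigma,\sigma\ra
  \ge|\nabla\sigma|^2-\lambda .
\end{equation}
Write $d=d(x,y)$ and $d_y=d(y,\cdot)$. We first find a point $z$ with
\begin{equation}\label{e:z}
  d(y,z)\le1\quad\text{and}\quad
  u(z)\le C\big(\lambda+u(x)\big)e^{(n-1)d}.
\end{equation}
If $d\le1$, take $z=x$. If $d>1$, define
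\begin{equation*}
  \psi(t)=\int_t^{d+1}\!\!\int_a^{d+1}
  \Big(\frac{\sinh b}{\sinh a}\Big)^{n-1}db\,da,\qquad 1\le t\le d+1 .
\end{equation*}
Then $\psi'\le0$ and $\psi''+(n-1)\coth t\,\psi'=1$. Furthermore,
\begin{equation*}
  \psi(d+1)=0,\qquad\psi(d)\ge\tfrac12,\qquad\psi(1)\le Ce^{(n-1)d}.
\end{equation*}
Let $k>\lambda+2u(x)$. By \eqref{e:u} and Laplacian comparison,
$\Delta(u-k\,\psi\circ d_y)\ge k-\lambda>0$ on $\{1<d_y<d+1\}$, in
Calabi's barrier sense. Hence the minimum of $u-k\,\psi\circ d_y$ on the
compact set $\{1\le d_y\le d+1\}$ is attained where $d_y=1$ or
$d_y=d+1$. The function is negative at $x$ and nonnegative where
$d_y=d+1$. So $u(z)<k\psi(1)$ at some point with $d_y(z)=1$. Letting
$k\to\lambda+2u(x)$ gives \eqref{e:z}.

By \eqref{e:u}, the nonnegative function $u+\lambda t$ on
$M\times[0,1]$ satisfies
$(\partial_t+\Delta)(u+\lambda t)\ge|\nabla\sigma|^2$. The parabolic
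maximum principle, applied on an exhaustion by compact domains if $M$ is
not closed, gives
\begin{equation*}
  u(z)+\lambda\ge\int_0^1\!\!\int_MP_t(z,\cdot)\,|\nabla\sigma|^2\,dt .
\end{equation*}
By \eqref{e:heat} and \eqref{e:bg}, the right hand side is at least
$\|\nabla\sigma\|^2_{2,B(y,1)}/C$. Together with \eqref{e:z}, this
proves the lemma.
\end{proof}

We combine the two lemmas through the Bochner formula for $E$-valued
one-forms. For such a form $\eta$ put
$(\mathcal R\eta)(Z)=\sum_iR(X_i,Z)\eta(X_i)$, where $(X_i)$ is an
orthonormal frame, and put $(R\sigma)(X,Z)=R(X,Z)\sigma$. Commuting
derivatives gives
\begin{equation}\label{e:bochner}
  \Delta\nabla\sigma+\nabla\sigma\circ\Ric+\mathcal R\nabla\sigma
  =\nabla\Delta\sigma+\nabla^*(R\sigma),
\end{equation}
compare \cite{LR,BBC}. Note that $|\mathcal R\eta|\le n|R||\eta|$ and
$|R\sigma|\le n|R||\sigma|$.

\begin{lem}\label{l:grad}
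In the situation of Lemma \ref{l:energy}, let $\lambda\le1$ and
$\|R\|_{p,B(y,1)}\le r$, where $n<p\le\infty$. If $0<\rho\le1$ and
$r\rho^\gamma\le2$, then
\begin{equation*}
  |\nabla\sigma|(y)\le C(n,p)\Big(
  \big(\rho^{-n}(\lambda+u(x))\,e^{(n-1)d(x,y)}\big)^{1/2}
  +r\rho^\gamma\Big).
\end{equation*}
\end{lem}

\begin{proof}
Let $g$ be the metric of $M$. The right hand side of \eqref{e:bochner}
equals $\nabla^*T$ with $T=R\sigma-g\otimes\Delta\sigma$. Hence
$\eta=\nabla\sigma$ satisfies the differential inequality of Lemma
\ref{l:moser} with $w=n-1+n|R|$. On $B=B(y,\rho)$ we have, by
\eqref{e:bg},
\begin{equation*}
  \rho\|R\|_{p,B}\le Cr\rho^\gamma,\qquad
  \|\nabla\sigma\|_{2,B}^2\le C\rho^{-n}\|\nabla\sigma\|_{2,B(y,1)}^2 .
\end{equation*}
Therefore $\rho^2\|w\|_{p,B}\le C$ and
$\rho\|T\|_{p,B}\le C(r\rho^\gamma+\lambda)$. Since
$\lambda\le\sqrt\lambda$, the claim follows from Lemmas \ref{l:moser}
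and \ref{l:energy}.
\end{proof}

\section*{Proof of Theorem \ref{t:sharp}}

Write $\lambda=\lambda_0$ and $K=(n-1)\kappa$. If $\lambda=0$, there is
a nonzero parallel section, and $\beta=\hat\beta=0$. Otherwise we rescale
the metric so that
\begin{equation*}
  \lambda+K+r=1 .
\end{equation*}
Let $\Delta\sigma=\lambda\sigma$ with $0<\|\sigma\|_\infty<1$. Lemma
\ref{l:grad}, with $x=y$, $\rho=1$ and $p=\infty$, shows that
$|\nabla\sigma|\le C$.

We first remove the term $\nabla^*(R\sigma)$ from \eqref{e:bochner}. Put
$T=R\sigma$, so that $|T|\le nr$. Since $\Ric\ge-1$, the equation
\begin{equation}\label{e:omega}
  \Delta\omega+\omega\circ\Ric+(n^2+2)\,\omega=\nabla^*T
\end{equation}
has a unique smooth solution $\omega$. Fix $y\in M$ and test
\eqref{e:omega} with $\chi\omega$, where $\chi=e^{-nd(y,\cdot)}$. As
$|d\chi|\le n\chi$,
\begin{equation*}
\begin{split}
  \int_M\chi\big(|\nabla\omega|^2+(n^2+1)|\omega|^2\big)
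  &\le\int_M\chi\big(|T||\nabla\omega|+n|T||\omega|
     +n|\nabla\omega||\omega|\big)\\
  &\le\int_M\chi\big(|T|^2+|\nabla\omega|^2+n^2|\omega|^2\big).
\end{split}
\end{equation*}
By \eqref{e:bg}, $\int_M\chi\le C\vol B(y,1)$. Thus
$\|\omega\|_{2,B(y,1)}\le Cr$, and Lemma \ref{l:moser} with $w=0$ gives
$|\omega(y)|\le Cr$. By \eqref{e:bochner}, the form
$\eta=\nabla\sigma-\omega$ satisfies
\begin{equation}\label{e:eta}
  \Delta\eta+\eta\circ\Ric=\lambda\eta+\zeta,\qquad
  \zeta=(\lambda+n^2+2)\,\omega-\mathcal R\nabla\sigma .
\end{equation}
We have shown that $|\omega|\le\delta$ and $|\zeta|\le\delta$ for some
$\delta=C(n)r$.

For a unit vector $\xi\in E$ consider the number
$\sigma_\xi=\la\sigma,\xi\ra\in(-1,1)$ and the real covector
$\eta_\xi=\la\eta,\xi\ra$. Let
\begin{equation*}
  m=\max_{|\xi|=1}\frac{|\eta_\xi|-\delta}{\sqrt{1-\sigma_\xi^2}} .
\end{equation*}
We claim that $m\le1+\delta$, and may assume $m>1$. Let the maximum be
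attained at $\xi\in E_x$. Extend $\xi$ by parallel translation along the
geodesics from $x$, so that $\nabla\xi=0$ and $\Delta\xi=0$ at $x$. With
$\psi=m(1-\sigma_\xi^2)^{1/2}$, the function $|\eta_\xi|-\psi$ is smooth
near $x$ and has the local maximum $\delta$ there. At $x$ we have
\begin{equation*}
  \Delta\sigma_\xi=\lambda\sigma_\xi,\qquad
  |d\sigma_\xi|=|\eta_\xi+\la\omega,\xi\ra|\ge|\eta_\xi|-\delta=\psi,
\end{equation*}
and therefore
\begin{equation*}
  \Delta\psi=-\frac{\lambda m^2\sigma_\xi^2}{\psi}
  +\frac{m^4|d\sigma_\xi|^2}{\psi^3}
  \ge\frac{m^4-\lambda m^2\sigma_\xi^2}{\psi}.
\end{equation*}
On the other hand, Kato's inequality and \eqref{e:eta} give, at $x$,
\begin{equation*}
  \Delta|\eta_\xi|\le(\lambda+K)|\eta_\xi|+\delta
  \le(\lambda+K)\psi+2\delta .
\end{equation*}
At a maximum, $\Delta\psi\le\Delta|\eta_\xi|$. Since
$\psi^2+m^2\sigma_\xi^2=m^2$, we conclude that
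\begin{equation*}
  m^4\le\lambda m^2\sigma_\xi^2+(\lambda+K)\psi^2+2\delta\psi
  \le m^2+2\delta m .
\end{equation*}
Hence $2(m-1)\le m^3-m\le2\delta$, which proves the claim. It follows
that, for all unit vectors $X\in T_yM$ and $\xi\in E_y$ at any point $y$,
\begin{equation}\label{e:liyau}
  |\la\nabla_X\sigma,\xi\ra|\le
  (1+\delta)\sqrt{1-\la\sigma,\xi\ra^2}+2\delta .
\end{equation}

Now choose $x$ with $|\sigma(x)|=\|\sigma\|_\infty=:t$, and write
$\sigma(x)=tv$. By \eqref{e:liyau}, $|\nabla_X\sigma|\le1+3\delta$ for
unit vectors $X$. Integrating along a loop $c$ at $x$ gives
$t|H_cv-v|\le(1+3\delta)L(c)$. We may let $t\to1$ by scaling $\sigma$.
Since $r\le1$,
\begin{equation*}
  \beta^2\le(1+3\delta)^2\le1+Cr=\lambda+K+(C+1)r .
\end{equation*}

If $\nabla$ is flat, take $r=0$, so that $\delta=0$. Let $\xi$ be the
parallel field along $c$ with initial value $v$. By \eqref{e:liyau},
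$\arccos\la\sigma,\xi\ra$ is $1$-Lipschitz in the arc length. Its values
at the two ends are $\arccos t$ and $\arccos(t\la v,H_cv\ra)$. Letting
$t\to1$ gives $\angle(H_cv,v)\le L(c)$. Thus
$\hat\beta^2\le1=\lambda+K$. \qed

\section*{Proof of Theorem \ref{t:main}}

We rescale so that $s=1$. Then $\kappa\le1\le\ell$, and one of these
inequalities is an equality. In particular $\Ric\ge-(n-1)$ and
$\sqrt\kappa\,\ell\ge\ell-1$. Put
\begin{equation*}
  \rho_0=\min\{1,\alpha/r\}^{1/\gamma},\qquad
  \lambda=\ve^{n+2}\alpha^2\rho_0^n\,e^{-(n-1)\ell},
\end{equation*}
where $\ve=\ve(n,p)\in(0,\frac12]$ will be chosen below. Then
$\lambda\le\frac14$ and $\lambda\ge\ve^{n+2}e^{-(n-1)}\Lambda$. We show
that
\begin{equation}\label{e:sup}
  \lambda\|\sigma\|_\infty\le\|\Delta\sigma\|_\infty
\end{equation}
for every bounded smooth section $\sigma$.

If not, there is a section with $\|\sigma\|_\infty=1$ and
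$|\Delta\sigma|\le\lambda$. Choose $x$ with
$u(x)=(1-|\sigma(x)|^2)/2\le\lambda$. Then $|\sigma(x)|\ge\frac12$. Let
$0\le t\le\ell$ and $d(x,y)\le t$, and set
\begin{equation*}
  a=\frac{n-1}{n+2},\qquad \tau=\ve e^{-a(\ell-t)},\qquad
  \rho=\tau\rho_0 .
\end{equation*}
With these choices,
\begin{equation*}
  \rho^{-n}\lambda e^{(n-1)t}=\alpha^2\tau^2,\qquad
  r\rho^\gamma\le\alpha\tau^\gamma\le2 .
\end{equation*}
Since $\tau\le\tau^\gamma$, Lemma \ref{l:grad} gives
\begin{equation}\label{e:decay}
  |\nabla\sigma|(y)\le C\alpha\,\ve^\gamma e^{-a\gamma(\ell-t)} .
\end{equation}
Let $c:[0,L]\to M$ be a unit speed loop at $x$ which satisfies
\eqref{e:hol} for $v=\sigma(x)/|\sigma(x)|$. The points $c(t)$ and
$c(L-t)$ lie within distance $t$ of $x$. The right hand side of
\eqref{e:decay} increases with $t$, so its mean over $[0,L/2]$ is at
most its mean over $[0,\ell]$. Therefore
\begin{equation*}
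\begin{split}
  \frac{\alpha L}{4\ell}
  &\le|H_c\sigma(x)-\sigma(x)|\le\int_0^L|\nabla\sigma|(c(t))\,dt\\
  &\le2C\alpha\ve^\gamma\int_0^{L/2}e^{-a\gamma(\ell-t)}\,dt
  \le\frac{C\ve^\gamma}{a\gamma}\cdot\frac{\alpha L}{\ell}.
\end{split}
\end{equation*}
This is impossible if $\ve=\ve(n,p)$ is small enough, and \eqref{e:sup}
follows.

For closed $M$ we apply \eqref{e:sup} to an eigensection and obtain
$\lambda_0\ge\lambda$. In general, let $0<\delta<\lambda/2$ and
$G=(\Delta+\delta)^{-1}$. The semigroup of $\Delta$ is dominated by the
heat semigroup on functions, see \cite[Chapter VII]{Gu}, and so
$\|Gf\|_\infty\le\|f\|_\infty/\delta$. By this and elliptic regularity,
$G$ preserves the space of bounded smooth $L^2$-sections. On this space,
\eqref{e:sup} gives
$\lambda\|Gf\|_\infty\le\|f\|_\infty+\delta\|Gf\|_\infty$. Hence, for
smooth $f$ with compact support and all $k\ge1$,
\begin{equation*}
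  \int_M\la G^kf,f\ra\le(\lambda-\delta)^{-k}\,\|f\|_\infty\int_M|f| .
\end{equation*}
Letting $k\to\infty$, we see that the spectral measure of $f$ for
$\Delta$ has no mass below $\lambda-2\delta$. Such $f$ are dense in
$L^2$ and $\delta$ is arbitrary, so $\lambda_0\ge\lambda$. \qed

\begin{proof}[Proof of Corollary \ref{c:beta}]
We verify \eqref{e:hol} with $\alpha=\beta s/2$ and with $\ell+s$ in
place of $\ell$. Given a unit vector $v\in E_x$, there is a loop $c$ at
$x$, of length $L$, with
\begin{equation*}
  |H_cv-v|>\frac{\beta\ell}{\ell+s}\,L\ge\frac{\beta L}{2}.
\end{equation*}
If $L\le2(\ell+s)$, this loop will do. Otherwise $2>2\beta\ell$, and
hence $\ell=D$. Cut $c$ into $k\le L/s$ arcs of length at most $2s$ and
join the division points to $x$ by minimal geodesics. This gives loops
$c_1,\dots,c_k$ of length at most $2(\ell+s)$ with
$H_c=H_{c_k}\cdots H_{c_1}$. Since the $H_{c_i}$ are unitary,
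$|H_cv-v|\le\sum|H_{c_i}v-v|$. So one of the $c_i$ moves $v$ by at least
$\beta s/2$, as required. Now apply Theorem \ref{t:main} with
$p=\infty$, noting that $s\le\min\{\ell+s,\kappa^{-1/2}\}\le2s$ and
$\sqrt\kappa\,s\le1$.
\end{proof}

\section*{Proof of Theorem \ref{t:opt}}

Again let $s=1$. If $\ell=1$, replacing $\kappa$ by $0$ strengthens the
curvature condition and changes $\Lambda$ by a factor of at most
$e^{n-1}$. So we may assume that $(\kappa,\ell)=(0,1)$ or
$\kappa=1\le\ell$. Let $(\sn t,\cs t)$ be $(t,1)$ in the first case and
$(\sinh t,\cosh t)$ in the second. For $b\ge\frac12$, let $\chi_b$ be a
smooth nonincreasing function on $[0,b]$ which equals $1$ on
$[0,b-\frac14]$ and vanishes near $b$.

Put $\theta=2\arcsin(\alpha/2)$, so that $|e^{\pm i\theta}-1|=\alpha$ and
$\theta\le2\alpha$. In both constructions $E$ is the trivial line bundle
with $\nabla=d+i\theta A$ for a real one-form $A$. Condition
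\eqref{e:hol} holds if every point lies on a loop $c$ with
$L(c)\le2\ell$ and $\int_cA=1$. The constant section shows that
\begin{equation}\label{e:test}
  \lambda_0\le4\alpha^2\|A\|_{2,M}^2 .
\end{equation}

\emph{Flat examples.} On $[0,\ell]$ let
$f(t)=1+\kappa\int_0^t\chi_\ell\sn$. Since $\chi_\ell$ is nonincreasing,
$f\ge\chi_\ell\cs$, and therefore $f''\le\kappa f$ and
$f'^2\le\kappa f^2$. Extend $f$ to a smooth even function of period
$2\ell$. Let $Y$ be a flat torus of dimension $n-1$ and
\begin{equation*}
  M=(\R/2\ell\Z)\times Y,\qquad g=dt^2+f(t)^2g_Y .
\end{equation*}
The sectional curvatures lie between $-f''/f$ and $-f'^2/f^2$, so they
are at least $-\kappa$. As $Y$ shrinks, $\diam M\to\ell$.

Take $A=\phi(t)\,dt$, where $\phi$ is a fixed smooth function with
support in $[-\frac12,\frac12]$ and integral $1$. Then $\nabla$ is flat,
and the $t$-circles give \eqref{e:hol}. As $f=\cs$ on
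$[0,\ell-\frac14]$, inequality \eqref{e:test} yields
\begin{equation}\label{e:flat}
  \lambda_0\le4\alpha^2\,
  \frac{\int\phi^2f^{n-1}\,dt}{\int f^{n-1}\,dt}
  \le C(n)\,\alpha^2e^{-(n-1)\sqrt\kappa\,\ell}.
\end{equation}

\emph{Concentrated examples.} Let $b=\ell-\frac12$ and
$f(t)=\int_0^t\chi_b\cs$ on $[0,b]$. Then $f\ge\chi_b\sn$, and therefore
$f''\le\kappa f$ and $f'^2\le1+\kappa f^2$. Extend $f$ to $[0,2b]$ by
$f(2b-t)=f(t)$. Then $dt^2+f(t)^2g_{S^{n-1}}$ is a smooth metric on
$S^n$. Its sectional curvatures lie between $-f''/f$ and $(1-f'^2)/f^2$,
so they are at least $-\kappa$.

Let $M$ be the quotient by the free isometric involution
$(t,\xi)\mapsto(2b-t,-\xi)$, and let $o$ be the image of the poles. All
points of $M$ lie within distance $b$ of $o$. The ball
$B(o,b-\frac14)$ is isometric to a ball in the simply connected space of
curvature $-\kappa$, and so
\begin{equation*}
  \vol M\ge e^{(n-1)\sqrt\kappa\,\ell}/C(n).
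\end{equation*}

Normal coordinates identify $B(o,\frac14)$ with a Euclidean ball $U$ and
distort lengths by a factor of at most $2$. Fix, depending only on $n$,
a loop $c_0$ in $U$ at the origin of Euclidean length at most $\frac12$,
and a form $\sum a_j(x)\,dx^j$ with compact support in $U$ and integral
$1$ over $c_0$. For an integer $N\ge1$ put
\begin{equation*}
  A=\sum a_j(Nx)\,dx^j .
\end{equation*}
This form is supported in $B(o,1/4N)$, with $|A|\le C(n)$ and
$|dA|\le C(n)N$. The loop $c_0/N$, traversed $N$ times, has length at
most $1$, and the integral of $A$ over it is $1$. Joining it to any
given point by a minimal geodesic, we get a loop of length at most
$2b+1=2\ell$. Thus \eqref{e:hol} holds, and \eqref{e:test} gives
\begin{equation}\label{e:bump}
  \lambda_0\le C(n)\,\alpha^2N^{-n}e^{-(n-1)\sqrt\kappa\,\ell}.
\end{equation}
If $B(x,1)$ meets the support of $A$, then $B(x,2)$ contains
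$B(o,\frac14)$, and $\vol B(x,1)\ge1/C(n)$ by \eqref{e:bg}. Hence there
is a constant $C_1=C_1(n)\ge1$ such that
\begin{equation}\label{e:norm}
  \|R\|_{p,B(x,1)}\le C_1\alpha N^{1-n/p}
  \quad\text{for all $x\in M$ and $1\le p\le\infty$}.
\end{equation}

Now let $p>n$. If $r\le C_1\alpha$, the flat example has
$\lambda_0\le C(n,p)\Lambda$ by \eqref{e:flat}. If $r>C_1\alpha$, take
the concentrated example with $N$ the integer part of
$(r/C_1\alpha)^{1/\gamma}$. Then \eqref{e:norm} gives \eqref{e:curv},
and \eqref{e:bump} gives $\lambda_0\le C(n,p)\Lambda$.

Finally, if $p\le n$ and $r\ge C_1\alpha$, then \eqref{e:curv} holds for
every $N$, whereas $\lambda_0\to0$ as $N\to\infty$. \qed

\end{document}
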